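\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\rm\bf Remark}
\newcommand{\der}{{\rm d}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\numberwithin{equation}{section}

\title[Toric generalised Ricci solitons]{Toric generalised Ricci solitons and extremal horizons with a cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study generalised Ricci solitons on closed 3-manifolds that are invariant under a 2-torus. They include the five-dimensional vacuum extremal horizons with two rotational symmetries, which Kunduri and Lucietti classified for vanishing cosmological constant $\La$. For $\La\neq0$ the only known spherical examples were the Myers--Perry horizons.

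We show that uniqueness holds for $\La>0$ and fails without bound for $\La<0$. For every sufficiently large $J$, the 3-sphere carries at least $c\,(|\La|^{3/2}J)^{1/6}$ inequivalent smooth vacuum extremal horizons with both angular momenta equal to $J$. Each has larger area than the Myers--Perry--anti-de Sitter horizon with these angular momenta.

We also decide, for all $c_2>0$ and $\lambda\neq0$, whether one explicit family exhausts the toric generalised Ricci solitons.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a closed, connected, oriented Riemannian 3-manifold and let $X$ be a 1-form on $M$. We consider the generalised Ricci soliton equations of Nurowski and Randall \cite{NR} with $c_1=1$ and $c_2>0$,
\[
\nabla_{(a}X_{b)}+X_aX_b-c_2R_{ab}=\lambda g_{ab}.
\]
In terms of $m=1/c_2$ and $\La=-m\lambda$ they read
\begin{equation}\label{grs}
R_{ab}=m\big(\nabla_{(a}X_{b)}+X_aX_b\big)+\La g_{ab},\qquad m>0.
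\end{equation}
Rescaling $g$ rescales $\La$, so only the sign of $\La$ matters. Two solutions are \emph{equivalent} if a diffeomorphism takes one pair $(g,X)$ to the other.

We call a solution \emph{toric} if it is invariant under an effective action of $T^2$ and $M$ is not the 3-torus (for which see Remark \ref{torus}). The orbit space is then an interval. Its ends correspond to two circles, the \emph{axes}, and $M$ is $S^3$, a lens space or $S^1\times S^2$.

\subsection{Motivation}
For $m=2$, equation (\ref{grs}) is the vacuum near-horizon geometry equation. Its solutions are the cross-sections of extremal horizons in five-dimensional spacetimes with $Ric=\La g$, and we call them \emph{horizons}. The \emph{area} of a horizon is the volume $V$ of $M$. The \emph{angular momenta} of a toric horizon on $S^3$ are
\[
J_\pm=\frac1{8\pi}\int_M X(\xi_\pm),
\]
where $\xi_\pm$ generate the $2\pi$-periodic rotations about the two axes.

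In four spacetime dimensions the horizon on $S^2$ is always that of extremal Kerr, with or without $\La$, by a theorem of Dunajski and Lucietti \cite{DL}. In five dimensions Kunduri and Lucietti \cite{KL} classified the toric horizons with $\La=0$. For $\La<0$ they reduced the problem to a sixth order ODE and left it open; see also the review \cite{KLrev}. The only exact solutions they knew were the horizons of the extremal Myers--Perry--AdS black holes of \cite{HHT}. Carrying such cohomogeneity one constructions over to other values of $c_2$ is the programme proposed at the end of \cite{NR}.

Our main result, Theorem \ref{main}, shows how far the Myers--Perry--AdS horizon is from being unique:
\begin{quote}
\emph{For $\La<0$ and all large $J$ there are at least $c\,(|\La|^{3/2}J)^{1/6}$ inequivalent toric horizons on $S^3$ with $J_+=J_-=J$. The area of each exceeds that of the Myers--Perry--AdS horizon with the same angular momenta by at least $c\,|\La|^{-3/2}$.}
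\end{quote}
Here $c>0$ is an absolute constant. Thus the topology, the symmetry and the angular momenta do not determine an extremal vacuum horizon in anti-de Sitter space, and the known horizon does not maximise the entropy.

For every $m$ there is an explicit family of toric solitons, which we call \emph{standard}. For $m=2$ it is the Myers--Perry family. Table \ref{tab} shows when it is complete. In particular, for $\La\ne0$ all toric solitons are standard if and only if $m\ge2$ and $\La>0$.

\begin{table}[h]
\begin{tabular}{|c|c|l|l|}\hline
$m$ & $\La$ & Non-standard toric solitons & Reference\\ \hline\hline
$m\ge2$ & $>0$ & none & Theorem \ref{class}\\ \hline
$m>2$ & $0$ & only local products & Theorem \ref{class}\\ \hline
$m=2$ & $0$ & explicit families & \cite{KL}\\ \hline
$0<m<2$ & $>0$ & a 2-parameter family exists & Theorem \ref{families}\\ \hline
$m>0$ & $<0$ & infinitely many such families & Theorem \ref{families}\\ \hline
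\end{tabular}
\medskip
\caption{Toric generalised Ricci solitons in dimension 3}\label{tab}
\end{table}

For $m=2$ the closed system of Section \ref{closed} is that of \cite{KL}, and the form (\ref{X}) of $X$ comes from \cite{KLR}. Once that system is known, uniqueness for $m=2$ and $\La>0$, a sign not treated in \cite{KL}, is a short step. The closest non-uniqueness results of which we know involve a Maxwell field: static charged horizons in AdS were found numerically in \cite{HKS}, and rotating charged horizons with $\La=0$ were found explicitly in \cite{CL}.

Sections \ref{closed} and \ref{uniq} contain the reduction and the uniqueness results. Sections \ref{examples} and \ref{many} construct the new solutions. The proof of Theorem \ref{main} uses horizons with many small ripples, whose averaged effect changes the large-scale geometry by a definite amount. This is high-frequency backreaction in the sense of Burnett \cite{Burnett}.

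\section{Toric 3D generalised Ricci solitons: Reduction and closed system}\label{closed}

\subsection{The reduced equations}
Away from the axes we can write $g=\der s^2+G_{ij}(s)\der\phi^i\der\phi^j$. Define $\ga>0$, up to a constant factor, by $\partial_s\log\ga=X_s$, and put $\Ga=\ga^2$. Since $R_{si}=0$, the mixed components of (\ref{grs}) say that $\partial_s(\Ga X^i)=0$. Hence
\begin{equation}\label{X}
X=\der\log\ga+\Ga^{-1}K^\flat,\qquad K=k^i\partial_i,
\end{equation}
with constant $k^i$, and (\ref{grs}) becomes
\begin{equation}\label{red}
Ric-m\ga^{-1}\nabla^2\ga-\La g=m\Ga^{-2}K^\flat\otimes K^\flat .
\end{equation}

Put $D=\det G$ and $\der x=\sqrt D\,\der s$, so that $g=\der x^2/D+G$. We allow arbitrary linear changes of the $\phi^i$, and use them to arrange $x\in[-1,1]$. Near an axis, invariant smooth functions are smooth functions of the squared distance to the axis, hence of $x$. So $G$ and $\Ga$ are smooth on $[-1,1]$, and $D$ has simple zeros at $\pm1$. A prime denotes $\der/\der x$, and we write
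\[
Q=\ga^mD,\quad e=|K|^2,\quad E=\frac e{\Ga^2},\quad
\al=\frac{\ga'}\ga,\quad \be=\frac{\ga''}\ga,\quad y=\Ga''.
\]

The shape operator of the orbits is $L=\frac12\sqrt D\,G^{-1}G'$. The Ricci endomorphism along the orbits is $-\partial_sL-(\tr L)L$, and $R_{ss}=-\partial_s\tr L-\tr L^2$. Therefore, with
\[
N=\tfrac12QG^{-1}G'=\tfrac12\ga^m\adj(G)\,G',
\]
equation (\ref{red}) is equivalent to
\begin{align}
N'&=-\ga^m\big(\La\,{\rm Id}+m\Ga^{-2}kk^TG\big),\label{N}\\
\det G'&=D''+m\al D'+2mD\be+2\La.\label{xx}
\end{align}
The trace of (\ref{N}) is
\begin{equation}\label{trace}
D''+m\al D'=-4\La-2mE,
\end{equation}
and given this, (\ref{xx}) is equivalent to
\begin{equation}\label{F}
\det G'=F,\qquad F:=2mD\be-2mE-2\La .
\end{equation}
Multiplying (\ref{trace}) by $\ga^m$ and integrating, we also find
\begin{equation}\label{pos}
\int_{-1}^1\ga^m(2\La+mE)\,\der x=-\tfrac12\big[\ga^mD'\big]_{-1}^1>0.
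\end{equation}

By the Cayley--Hamilton theorem $D\,G'G^{-1}G'=D'G'-(\det G')G$. So (\ref{N}), multiplied by $2\ga^{-m}G$, takes the symmetric form
\begin{equation}\label{sym}
D(G''+m\al G')+(\det G'+2\La)G+2m\Ga^{-2}Gkk^TG=0 .
\end{equation}
In view of (\ref{F}), its $kk$ component is
\begin{equation}\label{eeq}
e''+m\al e'+2m\be e=0 .
\end{equation}

\subsection{A first integral and the closed system}
Let $T$ be the left hand side of (\ref{red}). As in \cite{KK}, the contracted Bianchi identity gives
\[
\ga^{-m}{\rm div}(\ga^mT)-\tfrac12\der\tr T
=-\frac m{2\Ga}\,\der\big(\ga\Delta\ga+(m-1)|\der\ga|^2+\La\Ga\big).
\]
For $T=m\Ga^{-2}K^\flat\otimes K^\flat$ the left hand side equals $-m\Ga^{-1}\der(e/\Ga)$. Hence
\begin{equation}\label{A}
A=\Ga\big(\al D'+D\be+(m-1)D\al^2+\La-2E\big)
\end{equation}
is constant. Solved for $e$, this reads
\begin{equation}\label{edef}
4e=\ga^{4-m}(Q\Ga'/\Ga)'+2\La\Ga^2-2A\Ga .
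\end{equation}
Given (\ref{A}), the trace equation (\ref{trace}) is equivalent to
\[
Q''=\ga^m\big(mA/\Ga-(m+4)\La\big).
\]

We now substitute (\ref{edef}) into (\ref{eeq}). Differentiating $\ga^me$ and using the formula for $Q''$, we get
\[
4(e'+m\al e)=-2A\Ga'+\ga^{-m}\big(\Ga Qy'+2\Ga Q'y-\Ga'Qy\big).
\]
Differentiate again and add $4m(\be+\al^2)e=2m\Ga Ey$ to both sides. The result is
\begin{multline}\label{ident}
4(e''+m\al e'+2m\be e)=\Ga Q^{-2}(Q^2Dy')'\\
+\big[2(\ga^{-m}\Ga Q')'-(D\Ga')'-2A+2m\Ga E\big]y .
\end{multline}
After eliminating $Q''$, and then $\al D'$ by (\ref{A}), the square bracket becomes $-\Ga P$, where
\begin{equation}\label{P}
P=10\La+2(m-2)(E-D\be)=\Big(8+\frac4m\Big)\La-\Big(1-\frac2m\Big)F .
\end{equation}
Every toric soliton therefore satisfies the closed system
\begin{equation}\label{sys}
\boxed{\begin{aligned}
Q''&=\ga^m\big(mA/\Ga-(m+4)\La\big),\\
(Q^2Dy')'&=Q^2Py,\qquad y=\Ga'',
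\end{aligned}}
\end{equation}
in which $e$ is understood to be given by (\ref{edef}). For $m=2$ this is equation (10) of \cite{KL}.

\subsection{Recovering the soliton}
If $K\neq0$, a unimodular change of the $\phi^i$ gives $K=\partial_\phi$ and
\begin{equation}\label{metric}
\boxed{\begin{aligned}
g&=\frac{\der x^2}D+e\,(\der\phi+\omega\,\der\chi)^2+\frac De\,\der\chi^2,\\
X&=\frac{\der\Ga}{2\Ga}+\frac e\Ga\,(\der\phi+\omega\,\der\chi).
\end{aligned}}
\end{equation}
For this metric $\det G'=e'(D/e)'-e^2\omega'^2$ and $\der\chi(Nk)=\frac12\ga^me^2\omega'$. The latter is constant by (\ref{N}). So
\begin{equation}\label{omega}
\omega'=\frac p{\ga^me^2},\qquad p^2=\ga^{2m}\Theta,\qquad
\Theta:=e^2\big(e'(D/e)'-F\big),
\end{equation}
with $p$ constant. Thus $(\Ga,Q)$ determines the soliton up to the choice of the lattice of periods of $(\phi,\chi)$. Conversely, we have:

\begin{proposition}\label{recon}
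Let $\Ga>0$ and $Q$ be smooth on $[-1,1]$, with $Q>0$ in the interior and simple zeros at $\pm1$. Suppose that they solve (\ref{sys}) for some constant $A$, and that the function $e$ defined by (\ref{edef}) is positive on $[-1,1]$. Then (\ref{metric}) and (\ref{omega}) define a smooth toric soliton on $S^3$. The constant $p>0$ is given by
\begin{equation}\label{p}
p^2\int_{-1}^1\frac{\der x}{\ga^me^2}=2\int_{-1}^1\ga^m(\La+mE)\,\der x,
\end{equation}
and, up to sign,
\begin{equation}\label{xi}
\xi_\pm=\frac{2\sqrt e}{|D'|}\,(\partial_\chi-\omega\,\partial_\phi)\Big|_{x=\pm1}.
\end{equation}
\end{proposition}

\begin{proof}
The system and (\ref{ident}) give (\ref{trace}), (\ref{pos}) and (\ref{eeq}). Differentiate $\Theta=ee'D'-De'^2-e^2F$ and the right hand side of (\ref{A}), and eliminate $D''$ and $e''$ by (\ref{trace}) and (\ref{eeq}). Both $-(\Theta'+2m\al\Theta)/(2me^2)$ and $A'/\Ga$ come out equal to
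\[
D\be'+2D'\be+2m\al\be D-2E'-(2m+4)\al E-2\La\al .
\]
So $\ga^{2m}\Theta$ is a constant, which we call $p^2$. By (\ref{eeq}),
\[
(Qe'/e)'=\ga^m\big(\Theta/e^2-2\La-2mE\big),
\]
and integration gives (\ref{p}). Its right hand side is positive by (\ref{pos}), so $p$ is real and nonzero.

Define $\omega$ by (\ref{omega}). Then (\ref{F}) holds. The difference $\mathcal E$ of the two sides of (\ref{N}) is $G$-self-adjoint by (\ref{sym}), and trace-free by (\ref{trace}). It satisfies $G(\mathcal Ek,k)=0$ by (\ref{eeq}), and $\der\chi(\mathcal Ek)=0$ because $p$ is constant. Hence $\mathcal Ek=0$, and so $\mathcal E=0$. This proves (\ref{grs}).

Since $\omega$ is strictly monotone, the vectors $\xi_\pm$ are independent, and we let $2\pi\xi_\pm$ generate the lattice of periods. Let $s$ be the distance to the end $x=\pm1$. There $G$ and $\Ga$ are smooth functions of $s^2$, the vector $\xi_\pm$ spans $\ker G(\pm1)$, and $|\xi_\pm|^2=s^2+O(s^4)$. These are the conditions for $g$ to extend smoothly over an axis, and then $X$ extends by (\ref{X}). The two collapsing circles generate the lattice, so the resulting manifold is $S^3$.
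\end{proof}

\begin{remark}\label{invariant}
No 3-torus acts effectively on $S^3$. So $T^2$ is a maximal torus of the compact symmetry group of a toric soliton on $S^3$, and is unique up to conjugacy. The coordinate $x$ is an affine function of the volume enclosed by an orbit. Hence the function $\Ga(x)/\Ga(0)$, up to $x\mapsto-x$, is unchanged by equivalences and by rescalings of $g$. In particular the number of zeros of $\Ga''$ is an invariant.
\end{remark}

\section{Toric 3D generalised Ricci solitons: Uniqueness}\label{uniq}

\subsection{Standard solitons}{\bf The case where $\Ga''=0$.}
We call a toric soliton \emph{standard} if $\Ga$ is an affine function of $x$. The second equation of (\ref{sys}) is then automatic.

If $\Ga$ is constant, we can rescale so that
\begin{equation}\label{berger}
\Ga=1,\quad Q=1-x^2,\quad A=\frac{(m+4)\La-2}m,\quad e=\frac{1-2\La}m .
\end{equation}
For $\La<\frac12$ these are Berger spheres. For $\La=\frac12$ we have $X=0$ and $g$ is round.

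If $\Ga$ is not constant, an affine change of $x$ gives $\Ga=x$ on an interval $0<x_1\le x\le x_2$. Then, for constants $q_0$ and $q_1$,
\begin{equation}\label{std}
\boxed{\begin{aligned}
Q&=q_0+q_1x+\frac4{m+2}\,(A-\La x)\,x^{1+m/2},\\
e&=-\frac{q_0}4\,x^{-m/2}-\frac{A}{m+2}\,x ,
\end{aligned}}
\end{equation}
and $x_1,x_2$ are consecutive roots of $Q$. Here $K\ne0$, because $Q$ cannot have two positive roots when $q_0=A=0$. So the soliton is given by (\ref{metric}). For $m=2$ this is the polynomial solution of \cite{KL}. For general $m$ it resembles the Einstein metrics on sphere bundles in \cite{LPP}.

\subsection{Classification}{\bf The case where $m\ge2$, $\La\ge0$.}

\begin{lemma}\label{detlemma}
If $\La\ge0$, every toric soliton has $\det G'\le0$.
\end{lemma}

\begin{proof}
The function $\det N=\frac14\ga^{2m}D\det G'$ vanishes at $\pm1$. Suppose that it is positive somewhere. Take a maximal interval on which it is positive, so that it vanishes at both ends of this interval. There the $G$-self-adjoint endomorphisms $N$ and $\adj N$ are definite, of one fixed sign. By (\ref{N}), $N'$ is $G$-self-adjoint and negative semidefinite. So $(\det N)'=\tr(\adj(N)N')$ does not change sign on the interval, which is a contradiction.
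\end{proof}

\begin{theorem}\label{class}
If $m\ge2$ and $\La>0$, every toric soliton is standard.

If $m>2$ and $\La=0$, a toric soliton is either standard, or is a quotient of the product of a line with a rotationally symmetric solution of (\ref{grs}) on $S^2$.
\end{theorem}

The solutions on $S^2$ which appear here are classified in \cite{CDKL}.

\begin{proof}
By (\ref{P}) and Lemma \ref{detlemma} we have $P\ge(8+4/m)\La\ge0$. The second equation of (\ref{sys}) gives
\[
\int_{-1}^1Q^2\big(Dy'^2+Py^2\big)\der x=0 .
\]
If $\La>0$, then $y=0$.

Let $\La=0$, $m>2$ and $y\not\equiv0$. Then $y$ is a nonzero constant and $F\equiv0$. By (\ref{F}), $e(\pm1)=0$, while $K\ne0$ by (\ref{pos}). So $K$ vanishes on both axes, and $M=S^1\times S^2$. At $x=1$ the image of $\adj G$ is $\ker G=\mathbb Rk$, so $\der\chi\circ N=0$ there. By (\ref{N}) this then holds for all $x$. It says that the vector field dual to $\der\chi$ has constant components. This vector field is Killing and its dual is closed, so it is parallel. It is annihilated by $X$ and preserves $X$, so the universal cover splits as claimed.
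\end{proof}

\begin{remark}\label{torus}
For $\La\ge0$ nothing is lost by excluding $M=T^3$. There the $ss$ component of (\ref{grs}) reads $\partial_s(\tr L+mX_s)=-\tr L^2-mX_s^2-\La$, and $s$ is periodic. This forces $\La=0$, $L=0$ and $X_s=0$. So $g$ is flat, and then $X=0$.
\end{remark}

\subsection{Vacuum near-horizon geometries}{\bf The case where $m=2$.}
For $\La\neq0$ formula (\ref{std}) becomes
\[
\Ga=x,\quad Q=-\La(x-x_1)(x-x_2)(x-x_3),\quad
4e(x_2)=-\La(x_1+x_2)(x_2+x_3).
\]
Consider the extremal black hole of \cite{HHT} with horizon radius $r_0$ and rotation parameters $a_1,a_2$. In the coordinate $x=r_0^2+a_1^2\cos^2\theta+a_2^2\sin^2\theta$, its horizon has these $\Ga$ and $Q$, with
\[
x_1=r_0^2+a_1^2,\qquad x_2=r_0^2+a_2^2,\qquad x_3=r_0^2-4/\La .
\]
The extremality condition is $r_0^{-2}=\sum x_i^{-1}$. A common positive factor in the $x_i$ only changes the normalisation of $\Ga$ and $x$.

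For a standard solution with $\La>0$, the condition $e(x_2)\ge0$ gives $x_3\le-x_2$. Then $r_0^2:=(\sum x_i^{-1})^{-1}$ lies in $(0,x_1]$, so $a_1$ and $a_2$ are real. The common factor can be fixed by $r_0^2-x_3=4/\La$. The solutions (\ref{berger}) correspond to $a_1=a_2$; see \cite[\S4.4]{KLrev}. Since the lattice of periods must contain $2\pi\xi_\pm$, we obtain:

\begin{corollary}
Every $T^2$-invariant horizon with $\La>0$ is an extremal Myers--Perry--de Sitter horizon, or a lens space quotient of one.
\end{corollary}

For $\La<0$ uniqueness holds under a bound on $\Ga$.

\begin{proposition}\label{small}
A toric horizon with $\La<0$ that satisfies $3A\le14\La\Ga$ everywhere is standard.
\end{proposition}

\begin{proof}
Put $\psi=y'/\Ga$. Then (\ref{sys}) gives $Q\psi'+3Q'\psi=10\La y$. One more derivative gives $(Q^4\psi')'=(28\La\Ga-6A)Q^3\psi$. Multiplying by $\psi$ and integrating, we see that $\psi$ is constant, and that either $\psi=0$ or $\Ga$ is constant. In both cases $y=0$.
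\end{proof}

\section{3D examples with $\Ga''\neq0$}\label{examples}

The second equation of (\ref{sys}) is linear in $y$. This lets us branch off the Berger spheres by the device of Crandall and Rabinowitz \cite{CR}. From now on $q=1-x^2$. Let $\mathcal X$ be the Banach space of functions $Y\in C^1[-1,1]\cap C^2(-1,1)$ for which $qY''$ extends continuously to $[-1,1]$.

Given $Y\in\mathcal X$, $\La\in\mathbb R$ and small $a,b$, put
\[
\Ga=1+bx+a\int_0^x(x-t)Y(t)\,\der t,\qquad A=\frac{(m+4)\La-2}m .
\]
Let $Q$ solve the first equation of (\ref{sys}) with $Q(\pm1)=0$. Then $y=aY$, and the second equation holds as soon as
\[
\Phi(Y,\La;a,b):=DY''+(D'+2\ga^{-m}Q')Y'-PY=0 .
\]
The map $\Phi$ is smooth, with values in $C[-1,1]$. At $a=b=0$ the coefficients are those of (\ref{berger}), and
\[
\Phi=qY''-6xY'-\big((6+\tfrac8m)\La+2-\tfrac4m\big)Y .
\]
Let $Y_j$ be the Gegenbauer polynomial $C_j^{(5/2)}$, normalised by $Y_j(1)=1$. It has $j$ simple zeros in $(-1,1)$, and it spans the kernel in $\mathcal X$ of
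\[
\mathcal L_jY=qY''-6xY'+j(j+5)Y .
\]
So $\Phi(Y_j,\La_j;0,0)=0$, where
\[
\boxed{\La_j=\frac{4-2m-mj(j+5)}{6m+8}<\frac12 .}
\]

The equation $\mathcal L_0Y=f$ is solved by $Y'=q^{-3}\int_{-1}^xq^2f$, and this gives an element of $\mathcal X$ exactly when $\int_{-1}^1q^2f=0$. So $\mathcal L_0$ is Fredholm of index zero, and so is its compact perturbation $\mathcal L_j$. By symmetry, the range of $\mathcal L_j$ consists of all $f$ with $\int q^2Y_jf=0$. On the affine space $\{Y(1)=1\}$, the derivative of $\Phi$ in $(Y,\La)$ is
\[
(\dot Y,\dot\La)\mapsto\mathcal L_j\dot Y-(6+\tfrac8m)\dot\La\,Y_j ,
\]
which is therefore an isomorphism. The implicit function theorem gives a solution $(Y,\La)$ near $(Y_j,\La_j)$ for all small $(a,b)$.

This $Y$ has exactly $j$ zeros, being $C^1$-close to $Y_j$. It is smooth up to the endpoints, because the formula $Y'=\ga^mQ^{-3}\int_{\pm1}^xQ^2PY$ shows that $Y\in C^n$ implies $Y'\in C^n$. Also $e$ is uniformly close to $(1-2\La_j)/m>0$. So Proposition \ref{recon} applies. Finally $\Ga'(0)=b$ and $\Ga''(1)=a$, so by Remark \ref{invariant} each soliton occurs for at most two values of $(a,b)$, even after rescaling. We have proved:

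\begin{theorem}\label{families}
Let $m>0$, and let $j\ge0$ be an integer with $\La_j\ne0$. For every $\La$ with the sign of $\La_j$, there is a 2-parameter family of non-standard toric solitons on $S^3$ for which $\Ga''$ has exactly $j$ zeros.

In particular, there are infinitely many such families for every $m>0$ and $\La<0$, and there is at least one for $0<m<2$ and $\La>0$. For $m=2$ and $\La<0$ there is one for every $j\ge1$.
\end{theorem}

\begin{remark}
These solitons descend to all lens spaces. For $m=2$ and $j=1$, the family issues from the Berger sphere with $\La=-\frac35$ and $A=-\frac{14}5$, where $3A=14\La\Ga$. So the constant in Proposition \ref{small} is sharp.
\end{remark}

\section{Vacuum near-horizon geometries with prescribed angular momenta}\label{many}

{\bf The case where $m=2$, $\La<0$.} The families of Section \ref{examples} issue from different Berger spheres, so near their origins they have different angular momenta. We now follow them far enough for many of them to reach the same angular momenta.

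\begin{theorem}\label{main}
There are absolute constants $c>0$ and $J_*>0$ with the following property. Let $\La<0$ and $|\La|^{3/2}J\ge J_*$. Then $S^3$ carries at least
\[
c\,\big(|\La|^{3/2}J\big)^{1/6}
\]
pairwise inequivalent smooth toric horizons with $J_+=J_-=J$ and
\[
V\ge V_{\rm MP}(J)+c\,|\La|^{-3/2}.
\]
Here $V_{\rm MP}(J)$ is the area of the extremal Myers--Perry--AdS horizon with both angular momenta equal to $J$.
\end{theorem}

We treat $\mu=-\La$ as an unknown and rescale $g$ at the end. The quantities $\hat V=\mu^{3/2}V$ and $\hat J=\mu^{3/2}J$ are scale invariant. Throughout, $j$ is a large even integer, and
\[
r=\sqrt q+1/j,\qquad \av f=\tfrac12\int_{-1}^1f\,\der x .
\]
Constants $C$, and those implied by $O(\cdot)$ and $\asymp$, are independent of $j$ and of the variables $a,u,\mu$ below. We shall use the inequality $jr\ge1$ and the bound
\begin{equation}\label{rint}
\int_0^{|x|}r^{-n}\,\der x\le C_n\,r(x)^{2-n}\qquad(n>2).
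\end{equation}

\subsection{A fixed point problem}
Fix a small $\delta\in(0,1]$. Let $\mathcal K_j$ be the closed convex set of pairs $(u,\mu)\in C^1[-1,1]\times\mathbb R$ such that $u$ is even and
\[
\av u=0,\qquad |u|\le\delta r^{-1/2},\qquad |u'|\le\delta jr^{-3/2},\qquad
\tfrac12j^2\le10\mu\le2j^2 .
\]
To such a pair we attach
\begin{equation}\label{data}
\Ga=1+\frac u{6\mu},\qquad Q=q+\int_{|x|}^1(t-|x|)u(t)\,\der t,\qquad A=-1-3\mu .
\end{equation}
Then $Q''=u-2$, which is the first equation of (\ref{sys}). Also $Q(\pm1)=0$ and $Q'(\pm1)=\mp2$. With $\rho=Q/q$, $D=Q/\Ga$ and $B=Q'/\Ga$, the definition of $\mathcal K_j$ gives
\begin{equation}\label{coef}
\begin{gathered}
|\rho-1|\le C\delta,\qquad |\rho'|\le Cq^{-1/4},\\
|\Ga-1|\le Cj^{-3/2},\qquad |\Ga'|\le Cj^{-1}r^{-3/2}\le Cr^{-1/2},\\
|B|+|D'|\le C,\qquad |B'|\le Cr^{-1/2},
\end{gathered}
\end{equation}
with $C$ independent of $\delta$.

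The second equation of (\ref{sys}) leads to the eigenvalue problem
\begin{equation}\label{SL}
-(Q^2DY')'=\ka^2Q^2Y,\qquad Y\ \text{bounded}.
\end{equation}
Both endpoints are in the limit-point case. The solution which is bounded at $x=1$ is $C^1$ there, and is given by the Volterra equation
\[
Y(x)=1-\ka^2\int_x^1\frac1{Q^2D}(t)\Big(\int_t^1Q^2Y\Big)\der t .
\]
For $u=0$ the eigenvalues are $n(n+5)$, $n\ge0$. Let $\ka^2$ be the eigenvalue of index $j$, counted from $0$, and let $Y$ be its eigenfunction with $Y(1)=1$. Then $Y$ is even and has exactly $j$ zeros. By the min-max principle and (\ref{coef}), we can fix $\delta$ so that
\[
\tfrac12j^2\le\ka^2\le2j^2
\]
for all large $j$. The min-max principle and the Volterra equation also show that $\ka$ and $Y\in C[-1,1]$ depend continuously on $(u,\mu)$.

\begin{lemma}\label{wkb}
We have $Y^2+\ka^{-2}DY'^2\asymp(jr)^{-5}$ on $[-1,1]$.
\end{lemma}

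\begin{proof}
For $x\in[0,1]$ put $\tau=\ka\int_x^1D^{-1/2}$, so that $1+\tau\asymp jr$. With $S=Q^2\sqrt D$, equation (\ref{SL}) becomes $(SY_\tau)_\tau+SY=0$.

By (\ref{coef}), the functions $f=\sqrt{(1-x)/D}$ and $S/(1-x)^{5/2}$ are bounded above and below, and have bounded variation, uniformly in $j$. The same is then true of
\[
\frac\tau{\ka\sqrt{1-x}}=\int_0^1t^{-1/2}f\big(1-t(1-x)\big)\,\der t .
\]
So $\log(S/\tau^5)$ has uniformly bounded variation, and
\begin{equation}\label{bessel}
Y_{\tau\tau}+\Big(\frac5\tau+\eta\Big)Y_\tau+Y=0,\qquad \int|\eta|\,\der\tau\le C .
\end{equation}

The quantity to be estimated is $H=Y^2+Y_\tau^2$. It equals $1$ at $\tau=0$ and satisfies $H_\tau\le2|\eta|H$. So $H\le C$, and hence $Y\ge\frac12$ on a fixed interval $0\le\tau\le\tau_0$. For $\tau\ge\tau_0$ the function $U=\tau^{5/2}Y$ satisfies
\[
U_{\tau\tau}+U=\frac{15}{4\tau^2}\,U-\eta\Big(U_\tau-\frac5{2\tau}U\Big).
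\]
Thus $\log(U^2+U_\tau^2)$ has uniformly bounded variation for $\tau\ge\tau_0$. Since $U^2+U_\tau^2\asymp\tau^5H$ there, the lemma follows.
\end{proof}

For an amplitude $a\ge0$ put $z=aj^{5/2}Y$. By Lemma \ref{wkb},
\begin{equation}\label{z}
z^2+\ka^{-2}Dz'^2\asymp a^2r^{-5}.
\end{equation}
Let $\tilde u$ be the even function with $\tilde u''=\ka^2z$ and $\av{\tilde u}=0$, and define
\[
\boxed{\mathcal T_a(u,\mu)=\big(\tilde u,\ \ka^2/10\big).}
\]
At a fixed point $\Ga''=\frac53z$ and $10\La=-\ka^2$, so (\ref{data}) solves the closed system (\ref{sys}).

\begin{lemma}\label{cont}
There is $a_*>0$ such that $\mathcal T_a(\mathcal K_j)\subset\mathcal K_j$ for $0\le a\le a_*$ and all large even $j$. For these $j$ there is a connected set $\mathcal C_j\subset[0,a_*]\times\mathcal K_j$ of fixed points which meets both $\{a=0\}$ and $\{a=a_*\}$.
\end{lemma}

\begin{proof}
Equation (\ref{SL}) can be written as $\ka^2z=-(Dz'+2Bz)'+2B'z$. Integrating from $0$, we obtain
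\begin{equation}\label{key}
(\tilde u+Dz)'=(D'-2B)z+2\int_0^xB'z .
\end{equation}
By (\ref{rint}), (\ref{coef}) and (\ref{z}), the right hand side is $O(ar^{-5/2})$. Moreover $Dz=O(ar^{-1/2})$ and $(Dz)'=O(ajr^{-3/2})$. Hence $|\tilde u'|\le Cajr^{-3/2}$. Integrating (\ref{key}) gives $|\tilde u-\tilde u(0)|\le Car^{-1/2}$. As $\av{\tilde u}=0$, this implies $|\tilde u|\le Car^{-1/2}$. So $a_*=\delta/C$ will do.

The map $(a,u,\mu)\mapsto\mathcal T_a(u,\mu)$ is continuous. For fixed $j$ its image is bounded in $C^2\times\mathbb R$, so the closed convex hull of the image is a compact subset of $\mathcal K_j$. We apply Browder's theorem \cite{Browder} to this hull. The theorem states that if $\mathcal K$ is a compact convex subset of a Banach space and $\mathcal T:[0,1]\times\mathcal K\to\mathcal K$ is continuous, then the set of fixed points has a component meeting both $\{0\}\times\mathcal K$ and $\{1\}\times\mathcal K$.
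\end{proof}

From now on a \emph{fixed point} is a fixed point of $\mathcal T_a$ in $\mathcal K_j$ with $0\le a\le a_*$. The only one with $a=0$ is $u=0$, $10\mu=j(j+5)$.

\subsection{Area and angular momenta}
Fixed points are smooth on $[-1,1]$, by the argument used in Section \ref{examples}. Put $\bar e=\mu+\frac12$. Then (\ref{edef}) gives
\begin{equation}\label{h}
\frac e\Ga=\bar e+h,\qquad
h=\tfrac14(D\Ga')'-\tfrac1{12}u=\tfrac5{12}Dz-\tfrac1{12}u+\tfrac14D'\Ga' .
\end{equation}
Thus $\av h=0$ and $|h|\le Cr^{-1/2}\le Cj^{1/2}$, whereas $\bar e\asymp j^2$. So $e>0$ for large $j$, and by Proposition \ref{recon} every fixed point is a horizon on $S^3$.

Define
\[
w=\frac{\Ga(1)^2e(1)}{\bar e},\qquad I=\bar e^{\,2}\av{\Ga^{-1}e^{-2}} .
\]
Both numbers are $1+O(j^{-3/2})$, and both depend continuously on the fixed point. Formula (\ref{p}) becomes $p^2I=2(1+\mu)\bar e^{\,2}$. We choose $\omega$ odd. Then (\ref{omega}) and (\ref{xi}) give
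\[
\omega(1)=\frac{\sqrt{2(1+\mu)I}}{\bar e},\qquad
\xi_\pm=\sqrt{\bar ew}\,\big(\omega(1)\partial_\phi\mp\partial_\chi\big).
\]
The volume form is $\der x\,\der\phi\,\der\chi$, and $\av{e/\Ga}=\bar e$. Therefore
\[
V=16\pi^2\bar ew\,\omega(1),\qquad J_+=J_-=\frac V{8\pi}\,\bar e\sqrt{\bar ew}\,\omega(1).
\]
In scale invariant form,
\begin{equation}\label{VJ}
\boxed{\begin{aligned}
\hat V&=V_0(\mu)\,wI^{1/2},& V_0(\mu)&=16\sqrt2\,\pi^2\mu^{3/2}(1+\mu)^{1/2},\\
\hat J&=J_0(\mu)\,w^{3/2}I,& J_0(\mu)&=4\pi\mu^{3/2}(1+\mu)(\mu+\tfrac12)^{1/2}.
\end{aligned}}
\end{equation}
The same computation applies to $u=0$ and any $\mu>0$, with $w=I=1$. These Berger spheres are the Myers--Perry--AdS horizons with equal angular momenta. Along this family
\begin{equation}\label{slope}
\frac{\der\log V_0}{\der\log J_0}=\frac{2\mu+1}{3\mu+1}.
\end{equation}

\subsection{The high-frequency limit}
Take any sequence of fixed points with $j\to\infty$. By (\ref{z}) and (\ref{key}), on compact subsets of $(-1,1)$ the functions $z$ are bounded and the functions $u+Dz$ are bounded in $C^1$. Also $z=u''/\ka^2$ tends to zero as a distribution. After passing to a subsequence, we have
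\[
u+Dz\to v\ \text{ locally uniformly},\qquad z\rightharpoonup0,\qquad z^2\rightharpoonup\zeta ,
\]
where $\rightharpoonup$ denotes weak-$*$ convergence in $L^\infty_{\rm loc}(-1,1)$. The functions $v$ and $\zeta$ are even, and $0\le\zeta\le Cq^{-5/2}$.

Since $u\rightharpoonup v$ and $|u|\le q^{-1/4}$, we have $\av v=0$. For the same reason $Q$ converges in $C^1[-1,1]$ to a function $Q_\infty\asymp q$, with
\[
Q_\infty''=v-2,\qquad Q_\infty(\pm1)=0,\qquad Q_\infty'(\pm1)=\mp2 .
\]
By (\ref{coef}) and (\ref{h}) we have, locally uniformly,
\begin{equation}\label{lim}
\begin{aligned}
u&=v-Q_\infty z+o(1),& h&=\tfrac12Q_\infty z-\tfrac1{12}v+o(1),\\
B'&=v-2-Q_\infty z+o(1),\qquad& D'-2B&=-Q_\infty'+o(1).
\end{aligned}
\end{equation}
In the limit of (\ref{key}), only the term quadratic in $z$ survives on the right hand side. We get
\begin{equation}\label{back}
\boxed{v'(x)=-2\int_0^xQ_\infty\zeta .}
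\end{equation}
In particular $|v'|\le Cq^{-1/2}$, so $v$ is continuous on $[-1,1]$. It is non-increasing on $[0,1]$.

\begin{lemma}\label{shift}
Along such a subsequence:
\begin{enumerate}
\item[(i)] if $v=0$, then $\ka/j\to1$;
\item[(ii)] if $v\ne0$, then $\limsup\ka/j<1$;
\item[(iii)] if $a=a_*$ throughout, then $v\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Here $Q\to q$ in $C^1$, so $\rho\to1$ uniformly. Also $\Ga\to1$ uniformly. The min-max principle gives $\ka^2/j(j+5)\to1$.

(ii) Put $f=q-Q_\infty$, so that $f''=-v$. On $[0,1]$ the function $f'$ is convex and vanishes at both ends, so $f'\le0$ there. Since $f(1)=0$, we get $Q_\infty\le q$, and $Q_\infty\not\equiv q$. As $\int_{-1}^1q^{-1/2}=\pi$, there is $x_0<1$ with
\[
\ell:=\int_{-x_0}^{x_0}Q_\infty^{-1/2}\,\der x>\pi .
\]
Write $Y=\sqrt H\cos\vartheta$ and $Y_\tau=-\sqrt H\sin\vartheta$. By (\ref{bessel}),
\[
\vartheta_\tau=1-(5/\tau+\eta)\sin\vartheta\cos\vartheta .
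\]
Over $0\le x\le x_0$, the integral of $5/\tau+|\eta|$ with respect to $\tau$ is bounded independently of $j$. So $Y$ has at least $\ka(\ell/\pi+o(1))$ zeros in $[-x_0,x_0]$. It has only $j$ zeros, and hence $\limsup\ka/j\le\pi/\ell<1$.

(iii) Multiply (\ref{SL}), written for $z$, by $\varphi z/\ka^2$, where $\varphi\in C_c^\infty(-1,1)$. This gives
\[
\int\varphi\,Q^2\big(\ka^{-2}Dz'^2-z^2\big)=-\ka^{-2}\int\varphi'Q^2Dzz'\to0 .
\]
So the left hand side of (\ref{z}) converges weakly to $2\zeta$. The lower bound in (\ref{z}) shows that $\zeta>0$, and (\ref{back}) then gives $v\ne0$.
\end{proof}

\subsection{How large are the new horizons?}
Define $\mu_0$ by $J_0(\mu_0)=\hat J$. Then $V_0(\mu_0)$ is the rescaled area of the Myers--Perry--AdS horizon with the same angular momenta as our fixed point.

\begin{lemma}\label{area}
Along the subsequence above,
\[
\liminf\ \mu^2\log\frac{\hat V}{V_0(\mu_0)}\ \ge\ \frac5{288}\,\av{v^2}.
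\]
\end{lemma}

\begin{proof}
Since $w$ and $I$ tend to $1$, we have $\mu_0/\mu\to1$. By (\ref{VJ}), (\ref{slope}) and the mean value theorem,
\[
\log\frac{V_0(\mu_0)}{V_0(\mu)}=\frac{2\mu_1+1}{3\mu_1+1}\log(w^{3/2}I)
\]
for some $\mu_1$ between $\mu$ and $\mu_0$. Hence
\begin{equation}\label{diff}
6\mu^2\log\frac{\hat V}{V_0(\mu_0)}=-(1+o(1))\,\mu\log w-(1+o(1))\,\mu^2\log I .
\end{equation}

We first estimate $w$. For $m=2$, equation (\ref{eeq}) is equivalent to
\[
(\ga e^{1/4})''=-\tfrac3{16}\,(e'/e)^2\,\ga e^{1/4}.
\]
So the even function $\ga e^{1/4}$ is concave, and its fourth power $\Ga^2e$ is smallest at $x=\pm1$. At each interior point $x$, (\ref{lim}) therefore gives
\[
\mu\log w\le\mu\log\big(\Ga^3(1+h/\bar e)\big)=\tfrac12u+h+o(1)\to\tfrac5{12}v(x).
\]
Letting $x\to1$, we obtain
\begin{equation}\label{wlim}
\limsup\mu\log w\le\tfrac5{12}v(1).
\end{equation}

Next we expand $I=\av{\Ga^{-3}(1+h/\bar e)^{-2}}$. The linear terms have mean zero, and $|u|+|h|\le Cq^{-1/4}$. So
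\[
I=1+\mu^{-2}\av{\tfrac16u^2+uh+3h^2}+O(\mu^{-3}).
\]
The quadratic integrand is dominated by the integrable function $Cq^{-1/2}$, so (\ref{lim}) gives
\[
\lim\mu^2\log I=\tfrac5{12}\av{Q_\infty^2\zeta}+\tfrac5{48}\av{v^2}.
\]
By (\ref{back}) we have $v''=-2Q_\infty\zeta$, and $Q_\infty v'$ vanishes at $\pm1$. Two integrations by parts give
\[
\av{Q_\infty^2\zeta}=-\tfrac12\av{Q_\infty v''}=\tfrac12\av{Q_\infty'v'}=-v(1)-\tfrac12\av{v^2}.
\]
Thus
\begin{equation}\label{Ilim}
\lim\mu^2\log I=-\tfrac5{12}v(1)-\tfrac5{48}\av{v^2}.
\end{equation}
When (\ref{wlim}) and (\ref{Ilim}) are inserted in (\ref{diff}), the terms with $v(1)$ cancel, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
There is $\theta<1$ such that, for all large $j$, every fixed point with $a=a_*$ has $\ka^2\le\theta j^2$. Otherwise some sequence would contradict parts (ii) and (iii) of Lemma \ref{shift}. At $a=0$, on the other hand, $\ka^2=j(j+5)$.

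Put $\sigma=10(\hat J/4\pi)^{1/3}$. By (\ref{VJ}) we have $\sigma=\ka^2(1+o(1))$ as $j\to\infty$, uniformly over all fixed points. Fix $\theta<\theta_1<\theta_2<1$. The set $\mathcal C_j$ is connected and $\sigma$ is continuous on it. So for all large even $j$, the function $\sigma$ takes on $\mathcal C_j$ every value in the range
\begin{equation}\label{range}
\theta_1j^2\le\sigma\le\theta_2j^2 .
\end{equation}

Consider the fixed points which satisfy (\ref{range}). For large $j$ they have $a\neq0$, so $\Ga''=\frac53z$ has exactly $j$ zeros. By Lemma \ref{shift}(i), every limit $v$ of a sequence of them is nonzero. By Lemma \ref{area}, the quantity $\mu^2\log(\hat V/V_0(\mu_0))$ is then bounded below by a positive constant for all of them, once $j$ is large. Since $V_0(\mu_0)\asymp\mu^2$, this gives $\hat V\ge V_0(\mu_0)+c$.

Now prescribe a large value of $\hat J$, and hence of $\sigma$. The even integers $j$ satisfying (\ref{range}) are all large, and there are at least $c\,\hat J^{1/6}$ of them. Each gives a horizon with this $\hat J$ and with the required area. We rescale these horizons to the prescribed value of $\La$. They are pairwise inequivalent by Remark \ref{invariant}.
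\end{proof}

\section{Summary and outlook}
For toric vacuum horizons with $\La\neq0$, the sign of $\La$ decides uniqueness. If $\La>0$, the Myers--Perry horizons and their quotients are the only ones, and the corresponding statement holds for all generalised Ricci solitons with $0<c_2\le\frac12$. If $\La<0$, there are infinitely many further families, and arbitrarily many horizons can share the same angular momenta, all with more area than the Myers--Perry one.

We have not shown that our solutions exhaust the case $\La<0$, and we have not treated the topology $S^1\times S^2$ in that case. Each new horizon determines an exact vacuum spacetime, its near-horizon geometry. We do not know whether it is also the horizon of an asymptotically anti-de Sitter black hole. If one of the horizons of Theorem \ref{main} is, then that black hole has more entropy than the extremal Myers--Perry--AdS black hole with the same angular momenta.

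\end{document}
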